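\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\id{\mathrm{id}}
\def\Db{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\def\sHom{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Br}{Br}
\numberwithin{equation}{section}

\title{Recognition and counting results for Fourier-Mukai partners}
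\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the twisted derived categories of smooth projective varieties among all smooth and proper dg categories in characteristic zero. The criterion singles out the autoequivalences which come from ample line bundles, and it assumes no t-structure, tensor product, or point objects. As applications we turn two upper bounds of D.~Favero for the number of Fourier-Mukai partners into exact counts of twisted partners.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BO}, A.~Bondal and D.~Orlov recover a smooth projective variety with ample or anti-ample canonical bundle from the Serre functor of its derived category. D.~Favero shows in \cite{F} that tensor multiplication by any ample line bundle can take the place of the Serre functor. Every Fourier-Mukai partner of a variety $X$ therefore leaves a mark in the group $\Aut(\Db(X))$, and Favero uses this to bound the number of partners. In \cite[Remark 3.10]{F} he asks for categorical conditions which identify the autoequivalences arising in this way.

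Behind this question lies a more basic one: how can one tell that an abstract category is the derived category of a variety? The reconstruction theorems of \cite{BO,F,Ba,I} start from a category which is already known to be geometric. The theorem of M.~Artin and J.~Zhang \cite{AZ} starts from an abelian category and produces a noncommutative space (see also \cite{Mi}). In this paper we answer both questions by an analogue of the Kodaira embedding theorem.

Let $\cC$ be a smooth and proper dg category with Serre functor $S$. A \emph{section} of an autoequivalence $\Psi$ is a natural transformation $\id\to\Psi$. We say that sections $s_0,\dots,s_r$ have \emph{no common zero} if the endofunctor $\Cone(s_0)\circ\cdots\circ\Cone(s_r)$ is zero. For an autoequivalence $\Phi$, horizontal composition makes
$$R(\Phi):=\bigoplus_{m\geq 0}\Hom(\id,\Phi^m)$$
into a graded ring.

\begin{introtheorem}\label{intro:main}
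Let $\cC$ be a smooth and proper dg category over a field of characteristic zero, $\Phi$ an autoequivalence, and $n\geq0$ an integer. There exist a smooth projective variety $Y$ of dimension $n$, a class $\alpha\in\Br(Y)$, and an equivalence $\cC\cong\Db(Y,\alpha)$ taking $\Phi$ to tensor multiplication by an ample, globally generated line bundle if and only if the following hold:
\begin{enumerate}
\item[(i)] $R(\Phi)$ is a domain and $\Hom^{<0}(\id,\Phi^m)=0$ for all $m\in\Z$,
\item[(ii)] $\Phi$ has $n+1$ sections with no common zero,
\item[(iii)] for some objects $E,F$, the function $\chi(F,\Phi^mE)$ is not $o(m^n)$ as $m\to\infty$,
\item[(iv)] for some $p\geq0$ and $q\in\Z$, there are sections of $\Phi^p$ with no common zero, each of which factors through $\Phi^qS[-n]$,
\item[(v)] $\Proj R(\Phi)$ is smooth.
\end{enumerate}
In this case $Y=\Proj R(\Phi)$, and $\alpha$ is trivial if and only if there is an object $E$ with $\chi(E,\Phi^mE)/\dim R(\Phi)_m\to1$.
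\end{introtheorem}

\noindent Conditions (i) and (ii) force $R(\Phi)$ to be commutative and finitely generated, so (v) makes sense. Condition (iv) holds automatically if $\cC$ is Calabi-Yau of dimension $n$, and it follows from (ii) if $\Phi=(S[-n])^{\pm1}$. The latter case is a converse to the theorem of Bondal and Orlov. Without (v), the category is still a twisted derived category over the smooth locus of $\Proj R(\Phi)$; see Theorem~\ref{thm:structure}.

We call $\Phi$ a \emph{polarization} if it satisfies (i)--(v) for some $n$. Favero bounds the number of partners by the number of conjugacy classes of maximal abelian subgroups of the autoequivalence group \cite[Corollary 4.3]{F}. With polarizations, this bound becomes a bijection.

\begin{introtheorem}\label{intro:count}
Let $\cC$ be smooth and proper over an algebraically closed field of characteristic zero. Commutation is an equivalence relation on the set of polarizations of $\cC$. The equivalence classes, taken up to conjugation in $\Aut(\cC)$, are in bijection with the isomorphism classes of smooth projective twisted varieties $(Y,\alpha)$ with $\Db(Y,\alpha)\cong\cC$.
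\end{introtheorem}

For an abelian variety $A$ of Picard number one, Favero's bound is the number of cusps of a modular group $\Gamma_0(N)$. Varieties do not attain it unless $N$ is squarefree, and he suggests that more exotic spaces might. When $\End(A)=\Z$, known results on semi-homogeneous bundles confirm this.

\begin{introtheorem}\label{intro:abelian}
Let $A$ be a complex abelian variety with $\End(A)=\Z$. The number of twisted Fourier-Mukai partners of $A$ is $\sum_{d\mid N}\phi(\gcd(d,N/d))$, the number of cusps of $\Gamma_0(N)$.
\end{introtheorem}

Theorem~\ref{intro:main} rests on the following local statement, in which $\mathrm{HH}^0(\cT/k)$ is the ring of $k$-linear endomorphisms of the identity functor.

\begin{introtheorem}\label{intro:local}
Let $B$ be a noetherian domain over a field $k$ of characteristic zero, and $\cT$ a $B$-linear dg category whose morphism complexes are perfect over $B$. Suppose that $B\to\mathrm{HH}^0(\cT/k)$ is bijective, and that the relative Serre functor is isomorphic to the identity as a $k$-linear functor. If $\RHom(F,E)$ has nonzero Euler characteristic over $B$ for some objects $E$ and $F$, then $E$ generates $\cT$ and $\RHom(E,E)$ is a derived Azumaya algebra over $B$.
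\end{introtheorem}

\noindent The proof combines D.~Higman's separability criterion \cite{Hi} with the Cardy condition (see \cite{CW}). It ends with the principle of M.~Auslander and O.~Goldman \cite{AG} that a central separable algebra is Azumaya. The use of natural transformations as sections comes from work on canonical rings, for example \cite{To}, and the use of their cones follows \cite{BIK}.

We do not settle the finiteness question which motivated \cite{F}. Kawamata's conjecture \cite{Kaw} that a smooth projective variety has finitely many partners is false in general \cite{Le}, although the set of partners is countable \cite{AT}. For Calabi-Yau varieties, Theorem~\ref{intro:count} restates the problem inside the category, but does not show that the number of classes is finite.

\section{Notation, conventions, and preliminaries}

Throughout, $k$ is a field of characteristic zero and varieties are integral. A \emph{category} is a small, idempotent complete, pretriangulated dg category over $k$. Functors, natural transformations, and tensor products are all derived; equivalently, we work with $k$-linear stable $\infty$-categories \cite{Lu}. We write $\Hom^i$ for the cohomology of $\RHom$, and set $\Hom=\Hom^0$ and $\chi=\sum(-1)^i\dim\Hom^i$.

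Let $\widehat{\cC}$ be the ind-completion of $\cC$, and $\End(\widehat{\cC})$ the monoidal category of its colimit-preserving endofunctors. If $\cC$ is smooth and proper, then it has a generator and a Serre functor. Moreover, $\End(\cC)$ is then proper and consists of the compact objects of $\End(\widehat{\cC})$.

Let $Y$ be a quasi-projective variety and $\mathrm D(Y)$ its quasi-coherent derived category. A \emph{$Y$-linear structure} on $\cC$ is a $k$-linear, monoidal, colimit-preserving functor $\mathrm D(Y)\to\End(\widehat{\cC})$. It determines objects $\sHom(E,F)\in\mathrm D(Y)$ by
$$\RHom_Y(V,\sHom(E,F))=\RHom(V\otimes E,F),$$
and $\sHom(E,V\otimes F)=V\otimes\sHom(E,F)$ for $V$ perfect.

For $U\subseteq Y$ open, the base change $\cC_U$ is the idempotent completion of the quotient of $\cC$ by the objects which vanish on $U$. If $G$ generates $\cC$, then $\widehat{\cC}$ is $Y$-linearly equivalent to the category of modules over the algebra $\sHom(G,G)$. For these standard facts see \cite{Lu,Pe,T}.

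\begin{definition}
An algebra $\A$ in $\mathrm D(Y)$ is a \emph{derived Azumaya algebra} if it is a perfect complex with nonzero fibers and the natural map $\A\otimes\A^{\mathrm{op}}\to R\sHom_{\O_Y}(\A,\A)$ is a quasi-isomorphism.
\end{definition}

\noindent The same definition applies over a ring. We need the following theorem of B.~To\"en \cite{T}.

\begin{theorem}\label{thm:toen}
The derived Azumaya property is local and Morita invariant. The Morita classes of derived Azumaya algebras on $Y$ are classified by $H^1_{\text{\'et}}(Y,\Z)\times H^2_{\text{\'et}}(Y,\mathbb G_m)$.
\end{theorem}

\noindent If $Y$ is smooth, the first factor vanishes and the second is $\Br(Y)$ by Gabber's theorem \cite{dJ}. The perfect modules over a derived Azumaya algebra then form a category which is $Y$-linearly equivalent to $\Db(Y,\alpha)$ for some $\alpha\in\Br(Y)$.

\section{Polarizations and twisted varieties}

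We begin with the local statement. For $\cT$ as in Theorem~\ref{intro:local}, write $H(M,N)\in\Perf(B)$ for the morphism complexes and $(-)^\vee$ for the dual over $B$. The relative Serre functor is the $B$-linear functor $S_B:\cT\to\widehat{\cT}$ defined by
$$H(M,S_BN)=H(N,M)^\vee .$$
The identity of $N$ gives a $B$-linear trace $\tau_N:H(N,S_BN)\to B$. The pairing of $H(M,S_BN)$ with $H(N,M)$ is composition followed by $\tau_N$.

\begin{proof}[Proof of Theorem~\ref{intro:local}]
The functor $\Perf(B)\to\cT$, $V\mapsto V\otimes_BE$, has left adjoint $H(-,E)^\vee$ and right adjoint $H(E,-)$. The unit of the first adjunction and the counit of the second give a $B$-linear natural transformation $z:\id\to S_B$,
\begin{equation}\label{eq:z}
z_N:\ N\longrightarrow H(N,E)^\vee\otimes_BE=H(E,S_BN)\otimes_BE\longrightarrow S_BN .
\end{equation}
By construction, $z_F$ is the image of $1$ under coevaluation followed by composition:
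$$B\to H(F,E)^\vee\otimes_BH(F,E)=H(E,S_BF)\otimes_BH(F,E)\to H(F,S_BF).$$
Composing the last map with $\tau_F$ gives the evaluation pairing. Hence $\tau_F(z_F)$ is the Euler characteristic $r$ of the perfect complex $H(F,E)$, which is a nonzero integer.

Choose a $k$-linear isomorphism $u:\id\to S_B$. Since $\mathrm{HH}^0(\cT/k)=B$, we have $z=bu$ as $k$-linear transformations for some $b\in B$. Therefore
$$b\cdot\tau_F(u_F)=r .$$
In characteristic zero $r$ is a unit, so $b$ is a unit and $z$ is an isomorphism.

Now \eqref{eq:z} shows that the counit $H(E,-)\otimes_BE\to\id$ has a $B$-linear section. Every object is thus a summand of some $V\otimes_BE$, so $E$ generates $\cT$. Put $\A=H(E,E)$. In terms of bimodules, the counit is the multiplication $\A\otimes_B\A\to\A$, and we have shown that it splits.

Let $Z=\RHom_{\A\otimes_B\A^{\mathrm{op}}}(\A,\A)$. The splitting shows that the natural map $Z\to\A$ is a split injection in $\mathrm D(B)$. It also shows that $\A$ is a perfect bimodule. Hence $Z$ is perfect over $B$ and its formation commutes with base change.

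Let $B\to\kappa$ be a map to an algebraically closed field. By the K\"unneth formula, the finite dimensional graded algebra $H^*(\A\otimes_B\kappa)$ is separable. It is therefore a product of $\ell$ matrix algebras. A $\Z$-grading on a matrix algebra is a cocharacter of $\mathrm{PGL}$, and this lifts to $\mathrm{GL}$. So the factors have the form $\End(V_i)$ for graded vector spaces $V_i$.

Splitting idempotents, we find $\Perf(\A\otimes_B\kappa)\cong\Perf(\kappa)^{\ell}$, and so $Z\otimes_B\kappa=\kappa^\ell$, concentrated in degree zero. It follows that $Z$ is a projective $B$-module placed in degree zero. In particular $\ell$ is its rank and does not depend on $\kappa$.

The injection $Z\to H^0(\A)$ evaluates a $B$-linear endomorphism of the identity functor at $E$. It thus factors through $\mathrm{HH}^0(\cT/k)=B$. Hence $Z$ embeds in $B$, and $\ell\leq1$. As $E\neq0$, we get $\ell=1$. The fibers of $\A$ are therefore nonzero, and $\A\otimes_B\A^{\mathrm{op}}\to\RHom_B(\A,\A)$ is a quasi-isomorphism on every geometric fiber. Both sides are perfect, so it is a quasi-isomorphism.
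\end{proof}

To apply this, we must produce a base over which $\cC$ is linear. In the next five statements, $\cC$ is smooth and proper and $\Phi$ satisfies (i) and (ii). We write $R=R(\Phi)$, and we fix sections $s_0,\dots,s_n\in R_1$ with no common zero.

\begin{lemma}\label{lem:comm}
The ring $R$ is commutative, and $\Phi a=a\Phi$ in $\Hom(\Phi,\Phi^{i+1})$ for every $a\in R_i$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the graded automorphism $a\mapsto\Phi a\Phi^{-1}$ of $R$. For $a\in R_i$ and $b\in R_j$, the interchange law gives
$$ab=(\Phi^ib)\circ a=(\sigma^i(b)\Phi^i)\circ a=\sigma^i(b)\,a .$$
Taking $b=a$ and using that $R$ is a domain, we see that $\sigma^i$ is the identity on $R_i$.

Some $s\in\{s_0,\dots,s_n\}$ is nonzero, since otherwise $\id[n+1]$ would be a summand of the composite of the cones. For $b\in R_j$, the automorphism $\sigma^{j+1}$ fixes both $bs$ and $s$, so it fixes $b$. As $\sigma^j$ also fixes $b$, we get $\sigma=\id$. Both claims follow.
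\end{proof}

\begin{lemma}\label{lem:fg}
The ring $R$, and the modules $\bigoplus_{m\geq0}\Hom^*(F,\Phi^mE)$ for $E,F\in\cC$, are finite over the polynomial ring $P=k[x_0,\dots,x_n]$, where $x_i$ acts as $s_i$.
\end{lemma}

\begin{proof}
For $K\in\End(\cC)$ set $M(K)=\bigoplus_{m\geq0}\Hom^*(\id,\Phi^mK)$. This is a graded $P$-module whose graded pieces are finite dimensional. Put $C_i=\Cone(s_i)$. By Lemma~\ref{lem:comm}, the triangle $K\to\Phi K\to C_iK$ gives exact sequences
$$M(K)_m\xrightarrow{\ x_i\ }M(K)_{m+1}\longrightarrow M(C_iK)_m .$$
So $M(K)_{\geq1}/x_iM(K)$ is a $P$-submodule of $M(C_iK)$. If $M(C_iK)$ is finite, then so is $M(K)/x_iM(K)$, and then so is $M(K)$ by the graded Nakayama lemma.

Starting from $C_0\cdots C_n=0$ and applying this $n+1$ times, we find that $M(\id)$ is finite. Hence so is its summand $R$. The same argument applies to the modules $\bigoplus_{m\geq0}\Hom^*(F,\Phi^mKE)$.
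\end{proof}

Thus $Y:=\Proj R$ is a projective variety, and the $s_i$ define a finite morphism $Y\to\P^n$. In particular $\dim Y\leq n$, and $\O_Y(1)$ is an ample, globally generated line bundle.

\begin{proposition}\label{prop:action}
There is a $Y$-linear structure on $\cC$ in which $\O_Y(m)$ acts as $\Phi^m$, and the section of $\O_Y(m)$ given by $a\in R_m$ acts as $a$. The complexes $\sHom(F,E)$ have bounded coherent cohomology.
\end{proposition}

\begin{proof}
The powers of $\Phi$ define a monoidal functor $\Z\to\End(\cC)$. Consider the monoidal dg category whose objects are the integers and whose morphism complexes are $\RHom(\Phi^i,\Phi^j)$. The truncation $\tau_{\leq0}$ is lax symmetric monoidal and maps to the identity. Applying it to the morphism complexes therefore gives another monoidal dg category with a monoidal functor to $\End(\cC)$.

By (i), the truncated complexes have cohomology only in degree zero. So the result is an ordinary $k$-linear monoidal category, with no higher coherences to specify. Let $\mathcal R$ be the subcategory obtained by discarding the nonzero morphisms $i\to j$ with $j<i$. By Lemma~\ref{lem:comm}, composition and tensor product of morphisms in $\mathcal R$ are both given by multiplication in $R$. Hence $\mathcal R$ is the monoidal category of the graded modules $R(i)$.

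The derived category of $\mathcal R$-modules, with Day convolution, is the derived category $\mathrm D(\mathrm{Gr}\,R)$ of graded $R$-modules with its usual tensor product. The universal property of Day convolution \cite[\S4.8.1]{Lu} gives a $k$-linear, monoidal, colimit-preserving functor
$$\mathrm D(\mathrm{Gr}\,R)\to\End(\widehat{\cC}).$$
Up to shift and twist, it sends the Koszul complex on $s_0,\dots,s_n$ to $C_0\cdots C_n=0$. The quotient of $\mathrm D(\mathrm{Gr}\,R)$ by the localizing ideal generated by this complex is $\mathrm D(Y)$. So the functor descends to $\mathrm D(Y)$.

Finally, the cohomology of $\sHom(F,E)$ on the affine open set $\{s_i\neq0\}$ is the colimit of the spaces $\Hom^*(F,\Phi^mE)$ along multiplication by $s_i$. By Lemma~\ref{lem:fg}, this is a finite module over the coordinate ring of that open set.
\end{proof}

\begin{lemma}\label{lem:center}
Let $U=\{f\neq0\}$, where $0\neq f\in R_d$ and $d>0$. Then $\O(U)\to\mathrm{HH}^0(\cC_U/k)$ is bijective. Moreover, a perfect complex on $Y$ which acts as zero on $\cC$ is zero.
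\end{lemma}

\begin{proof}
The localization functor of $\widehat{\cC}$ onto $\widehat{\cC_U}$ is $L=\operatorname{colim}_m\Phi^{md}$, with transition maps $f$. Since $\cC$ is smooth, $\id$ is compact in $\End(\widehat{\cC})$. Hence
$$\mathrm{HH}^0(\cC_U/k)=\Hom(L,L)=\Hom(\id,L)=\operatorname{colim}_mR_{md}=\O(U).$$
In particular $\cC_U\neq0$ for every such $U$. So for a generator $G$, the support of $\sHom(G,G)$ is all of $Y$. If a perfect complex $V$ acts as zero, then $V\otimes\sHom(G,G)=0$, and $V=0$ by Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem:serre}
For $U$ as above, $S$ induces a $k$-linear autoequivalence $S_U$ of $\cC_U$. If $U$ is smooth with trivial canonical bundle, then the relative Serre functor of $\cC_U$ over $\O(U)$ is isomorphic to $S_U[-\dim Y]$ as a $k$-linear functor.
\end{lemma}

\begin{proof}
Let $\mathbb D$ denote Grothendieck duality on $Y$. For $V\in\Perf(Y)$ and $M,N\in\cC$ we have natural isomorphisms
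\begin{align*}
\RHom_Y(V,\sHom(M,SN))&\cong\RHom(V\otimes M,SN)\\
&\cong\RHom(N,V\otimes M)^*\\
&\cong R\Gamma(Y,V\otimes\sHom(N,M))^*\\
&\cong\RHom_Y(V,\mathbb D\,\sHom(N,M)).
\end{align*}
Perfect complexes generate $\mathrm D(Y)$, so
\begin{equation}\label{eq:dual}
\sHom(M,SN)\cong\mathbb D\,\sHom(N,M),
\end{equation}
naturally in $M$ and $N$. Consequently $N$ vanishes on $U$ if and only if $SN$ does, which gives $S_U$.

If $U$ is smooth with trivial canonical bundle, then $\mathbb D=(-)^\vee[\dim Y]$ on $U$. Taking sections of \eqref{eq:dual} over $U$ then identifies the bimodules defining the two functors, after restriction along $\cC\to\cC_U$. This restriction is fully faithful, because $\cC\to\cC_U$ is a localization up to summands.
\end{proof}

We can now prove the structure theorem, which does not use condition (v).

\begin{theorem}\label{thm:structure}
Let $\cC$ be smooth and proper and let $\Phi$ satisfy \emph{(i)--(iv)}. Then $Y=\Proj R(\Phi)$ is a projective variety of dimension $n$, and $\cC$ is $Y$-linear with $\O_Y(1)$ acting as $\Phi$. On the smooth locus $Y^\circ$ there are a class $\alpha\in\Br(Y^\circ)$ and a $Y^\circ$-linear equivalence $\cC_{Y^\circ}\cong\Db(Y^\circ,\alpha)$.
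\end{theorem}

\begin{proof}
Take $E$ and $F$ as in (iii). By Proposition~\ref{prop:action}, $\chi(F,\Phi^mE)$ is the Hilbert polynomial of $\sHom(F,E)$. It has degree at least $n$, while $\dim Y\leq n$. Hence $\dim Y=n$, and the alternating sum $r$ of the ranks of the cohomology sheaves of $\sHom(F,E)$ is nonzero.

The Koszul complex of the sections in (iv) acts as zero on $\cC$. By Lemma~\ref{lem:center}, these sections have no common zero on $Y$ in the usual sense.

Fix $y\in Y^\circ$ and one of these sections, $t$, with $t(y)\neq0$. Choose a basic affine neighborhood $U\subseteq Y^\circ$ of $y$ on which $t$ does not vanish and both $\O_Y(1)$ and the canonical bundle are trivial. On $\cC_U$ we have $\Phi\cong\id$, so the factorization of $t$ becomes
$$\id\longrightarrow S_U[-n]\longrightarrow\id,$$
with invertible composite. Thus $\id$ is a summand of $S_U[-n]$. As $S_U$ is an equivalence, its endomorphism ring is $\mathrm{HH}^0(\cC_U/k)=\O(U)$, which has no nontrivial idempotents. So $S_U[-n]\cong\id$.

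We check the hypotheses of Theorem~\ref{intro:local} for $\cT=\cC_U$ and $B=\O(U)$. The morphism complexes are perfect, because they have bounded coherent cohomology and $B$ is regular. Lemma~\ref{lem:center} gives $\mathrm{HH}^0(\cT/k)=B$. Lemma~\ref{lem:serre} and the previous paragraph show that the relative Serre functor is isomorphic to the identity. Lastly, $\RHom(F|_U,E|_U)$ has Euler characteristic $r\neq0$. Hence $\cC_U$ is the category of perfect modules over a derived Azumaya algebra on $U$.

Let $G$ be a generator of $\cC$. We have shown that $\sHom(G,G)$ is Morita equivalent to a derived Azumaya algebra near each point of $Y^\circ$. Theorem~\ref{thm:toen} and the discussion after it complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
If (i)--(v) hold, then $Y^\circ=Y$ and Theorem~\ref{thm:structure} gives the equivalence.

Conversely, let $\cC=\Db(Y,\alpha)$ and $\Phi=-\otimes\mathcal L$, with $\mathcal L$ ample and globally generated. Represent $\alpha$ by an ordinary Azumaya algebra $\A$. Then $\Hom^*(\id,\Phi^m)$ consists of the Ext groups between the sheaves of bimodules $\A$ and $\A\otimes\mathcal L^m$ on $Y\times Y$. These vanish in negative degrees. In degree zero they equal $H^0(Y,\mathcal L^m)$, since the center of $\A$ is $\O_Y$. This gives (i), (v), and $Y=\Proj R(\Phi)$.

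The Koszul complex of $n+1$ general sections of $\mathcal L$ is exact, which gives (ii). For (iii), take $E=F$ to be a nonzero twisted vector bundle. For (iv), recall that $S[-n]=-\otimes\omega_Y$. Choose $q\geq0$ so that both $\mathcal L^q\otimes\omega_Y$ and $\mathcal L^q\otimes\omega_Y^{-1}$ are globally generated, put $p=2q$, and take products of sections of these two bundles.

Finally, $\chi(E,\Phi^mE)/\dim R(\Phi)_m$ tends to $\operatorname{rk}(E)^2$. If $\alpha$ is trivial, then $E=\O_Y$ gives the limit $1$. If the limit is $1$, then $\det E$ is a line bundle twisted by $\alpha^{\pm1}$, so $\alpha$ is trivial.
\end{proof}

\begin{remark}
None of \emph{(iii)}, \emph{(iv)}, \emph{(v)} can be omitted. The identity functor of the derived category of an elliptic curve, with $n=1$, fails only \emph{(iii)}. The pullback of $\O(1)$ to the blow-up of $\P^2$ at a point fails only \emph{(iv)}. The pullback of a very ample line bundle to a crepant resolution of a singular projective variety fails only \emph{(v)}. We have not determined whether the vanishing in \emph{(i)} follows from the other conditions.
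\end{remark}

\section{Polarizations and Fourier-Mukai partners}

In this section $k$ is algebraically closed. A \emph{twisted variety} is a pair $(Y,\alpha)$ with $Y$ smooth and projective and $\alpha\in\Br(Y)$. An isomorphism of twisted varieties is an isomorphism of varieties which matches the Brauer classes. We first record the twisted forms of two known facts.

\begin{lemma}\label{lem:points}
Let $(Y,\alpha)$ be a twisted variety and $\mathcal L$ an ample line bundle on $Y$.
\begin{enumerate}
\item[(a)] An object $P$ satisfies $P\otimes\mathcal L\cong P$, $\Hom^{<0}(P,P)=0$, and $\Hom(P,P)=k$ if and only if $P\cong\O_y[r]$ for a closed point $y$ and an integer $r$.
\item[(b)] Suppose an equivalence $\Db(Y,\alpha)\to\Db(Y',\alpha')$ takes every $\O_y$ to a shift of some $\O_{y'}$. Then its kernel is a shift of a twisted line bundle on the graph of an isomorphism $(Y,\alpha)\to(Y',\alpha')$.
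\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we follow \cite[Proposition 3.2]{F}. Each section of a power of $\mathcal L$ gives an endomorphism of $P$, which is zero or invertible. So the support of $P$ is contained in, or disjoint from, the zero locus of the section. By ampleness the support is one closed point. The twist is trivial on the completed local ring of this point, and \cite[Lemma 4.5]{H} applies.

For (b), the arguments of \cite[Corollaries 5.23 and 6.14]{H} show that the shift is constant and that the kernel is a line bundle on the graph of an isomorphism. The statements they make about the kernel can be checked \'etale locally, so the twists do not affect them (compare \cite{CS}). A twisted line bundle on the graph identifies the two Brauer classes.
\end{proof}

We call the objects in (a) the \emph{point objects} of $-\otimes\mathcal L$. The next lemma is a twisted relative of \cite[Lemma 4.1]{F}.

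\begin{lemma}\label{lem:commute}
Let $\Phi$ and $\Phi'$ be polarizations of $\cC$, realized by Theorem~\ref{intro:main} as line bundles $\mathcal L$ on $(Y,\alpha)$ and $\mathcal L'$ on $(Y',\alpha')$. Then $\Phi\Phi'\cong\Phi'\Phi$ if and only if the resulting equivalence $\Db(Y,\alpha)\to\Db(Y',\alpha')$ has the form described in Lemma~\ref{lem:points}\emph{(b)}.
\end{lemma}

\begin{proof}
If the equivalence has this form, then both functors are tensor multiplication by line bundles on $Y$, so they commute.

Conversely, if they commute, then $\Phi'$ permutes the point objects of $\Phi$. So $\Phi'\O_y\cong\O_x[r]$ for some $x\in Y$ and $r\in\Z$. Regard $\O_y$ as an object on $Y'$, and choose a section of $\mathcal L'$ which is nonzero at some point of its support. The powers of this section show that
$$\Hom(\O_y,\Phi'^m\O_y)\neq0\qquad\text{for all }m\geq1 .$$
The case $m=1$ gives $x=y$. Then $\Hom^{mr}(\O_y,\O_y)\neq0$ for all $m\geq1$, so $r=0$. Thus each $\O_y$ is a point object of $\Phi'$, and Lemma~\ref{lem:points} applies.
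\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:count}]
Equivalences of the form in Lemma~\ref{lem:points}(b) are closed under composition and inversion. By Lemma~\ref{lem:commute}, commutation is therefore an equivalence relation, and each class determines a twisted variety up to isomorphism. Conjugate classes determine the same one.

Every twisted variety with derived category $\cC$ occurs, by Theorem~\ref{intro:main}. Finally, suppose two polarizations give isomorphic twisted varieties. The isomorphism induces an autoequivalence of $\cC$. After conjugating one polarization by it, both are line bundles on the same twisted variety, so they commute.
\end{proof}

We finish by evaluating this count for a complex abelian variety $A$ of dimension $g$. All the ingredients are known. The twisted partners were constructed by A.~Polishchuk \cite{P}; see also T.~Lane \cite{La}. The corresponding count for K3 surfaces is due to S.~Ma \cite{Ma}. We use three facts.

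\begin{enumerate}
\item For each $\mu\in\mathrm{NS}(A)_\Q$ there are simple semi-homogeneous bundles of slope $\mu$. They form one $\hat A$-orbit $M_\mu$, of dimension $g$, and distinct ones are orthogonal. The group $A\times\hat A$ acts on $\Db(A)$ by translation and tensor product. The stabilizer of such a bundle is the abelian subvariety $\Gamma_\mu$ given by the graph of $\mu\in\Hom(A,\hat A)_\Q$. See \cite{Mu} and \cite[\S4]{O}.
\item Autoequivalences act on $A\times\hat A$ by conjugation, and this gives a surjection of $\Aut(\Db(A))$ onto the group $U(A)$ of isometric automorphisms \cite{O}.
\item If $\Hom^{<0}(P,P)=0$, $\Hom(P,P)=\mathbb C$, and $\dim\Hom^1(P,P)\leq g$, then $P\in\Db(A)$ is a shift of a semi-homogeneous bundle on a translate of an abelian subvariety \cite{dJO}.
\end{enumerate}

When $\End(A)=\Z$, the groups $\Hom(A,\hat A)$ and $\Hom(\hat A,A)$ are generated by isogenies $\lambda$ and $\lambda'$ coming from ample line bundles. The integer $N$ is defined by $\lambda'\lambda=N\cdot\id$.

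\begin{proof}[Proof of Theorem~\ref{intro:abelian}]
By (1) and C\u ald\u araru's criterion \cite[Theorem 3.2.1]{C}, the twisted universal bundle gives an equivalence $\Db(M_\mu,\alpha_\mu)\cong\Db(A)$.

Conversely, let $(Y,\alpha)$ be a twisted partner, and let $P_y\in\Db(A)$ be the image of $\O_y$. Comparing Serre functors gives $\dim Y=g$, so (3) applies to every $P_y$. Twisting a sheaf by a sufficiently ample line bundle and applying the Poincar\'e transform produces a vector bundle. Doing this twice, and shifting, we may assume that one $P_y$ is a vector bundle on $A$, say of slope $\mu$.

The Chern character of $P_y$ does not depend on $y$. So by (3), every $P_y$ is a shift of a member of $M_\mu$. Lemma~\ref{lem:points}(b) then gives $(Y,\alpha)\cong(M_\mu,\alpha_\mu)$.

By the same lemma, $(M_\mu,\alpha_\mu)\cong(M_\nu,\alpha_\nu)$ if and only if some autoequivalence takes the members of $M_\mu$ to shifts of members of $M_\nu$. Such an autoequivalence takes $\Gamma_\mu$ to $\Gamma_\nu$. Conversely, suppose an autoequivalence takes $\Gamma_\mu$ to $\Gamma_\nu$. The image of a member of $M_\mu$ has stabilizer $\Gamma_\nu$, which surjects onto $A$, so its support is $A$. By (3) and (1), it is a shift of a member of $M_\nu$.

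Hence, by (2), the twisted partners correspond to the subvarieties $\Gamma_\mu$ modulo $U(A)$. When $\End(A)=\Z$, we have
$$U(A)=\left\{\begin{pmatrix}a&b\lambda'\\ c\lambda&d\end{pmatrix}: a,b,c,d\in\Z,\ ad-Nbc=1\right\}\cong\Gamma_0(N).$$
The $\Gamma_\mu$, together with $0\times\hat A$, are indexed by $\P^1(\Q)$, and $U(A)$ acts on this set by the standard action of $\Gamma_0(N)$. Every orbit is infinite and so contains some $\Gamma_\mu$. The twisted partners are therefore in bijection with the cusps of $\Gamma_0(N)$. There are $\sum_{d\mid N}\phi(\gcd(d,N/d))$ of these \cite[\S3.8]{DS}.
\end{proof}

\end{document}
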